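# Two-Sided Bounds for the Ground State Entropy of the Potts Antiferromagnet on the Honeycomb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the ground state degeneracy per site, $W(hc,q)$, of the $q$-state Potts antiferromagnet on the honeycomb lattice. For every integer $q\ge4$ we prove closed-form upper and lower bounds whose ratio is $1+O(q^{-21})$, compared with $1+O(q^{-3})$ previously. For example, $2.6034432<W(hc,4)<2.6034476$. The bounds extend to a sequence that converges to $W(hc,q)$ from both sides at an explicit geometric rate. We also show that $1.65996<W(hc,3)<1.66323$.

---

Some systems retain a finite entropy per site at absolute zero, the classic example being ice [1]. The $q$-state Potts antiferromagnet shows this behavior without frustration once $q$ is large enough. Its ground state entropy $S_0=k_B\ln W$ is known on the square lattice for $q=3$ [2] and on the triangular lattice [3]. On the honeycomb ($hc$) lattice it is not known for any integer $q\ge3$. Adapting a coloring matrix argument of Biggs [4], Shrock and Tsai obtained upper and lower bounds for this lattice [5] and then sharpened the lower one [6]. Their result is

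$$
W_0\equiv\frac{D^{1/2}}{q-1}\le W(hc,q)\le(q^2-3q+3)^{1/2},\qquad D=\frac{(q-1)^5+1}{q}. \tag{1}
$$

In terms of $y=1/(q-1)$, the lower bound has a relative error of order $y^{11}$ and the upper bound one of order $y^3$. Chang and Shrock [7] derived better lower bounds from the dominant eigenvalues of strips. The best one for which they list an expansion has an error of order $y^{13}$, and wider strips require algebraic equations of increasing degree. Cylinder eigenvalues give upper bounds for models of this kind [8], and extensive computations exist for the square lattice [9]. For the honeycomb lattice, however, we know of no published improvement of the upper bound in (1).

Here we reduce both errors to $O(y^{21})$, in eq. (20), and then to any prescribed order, in eq. (21). The method is to write $W^2/W_0^2$ exactly as the partition function per site of a gas of contours whose weights are nonnegative and exponentially small. The expansion is modeled on Nagle's series [10]; a similar use of positivity for Eulerian orientations appears in [11]. We normalize the contour weights as in Pirogov–Sinai theory [12]. The new ingredients are the positive expansion (6)–(7) and the estimate (12).

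Throughout, $q\ge3$ is an integer. Let $P(G,q)$ denote the number of proper $q$-colorings of a graph $G$. The hexagons of the honeycomb lattice correspond to the vertices of the dual triangular lattice, which we call *nodes*. For an $n\times n$ parallelogram $\Lambda$ of nodes, let $G_\Lambda$ be the union of the corresponding hexagons. It has $N=2n^2+O(n)$ sites and $E=3n^2+O(n)$ edges, and

$$
W\equiv W(hc,q)=\lim_{n\to\infty}P(G_\Lambda,q)^{1/N}. \tag{2}
$$

The bipartite periodic boundary conditions used in [5–7] give the same limit.

Orient the edges of the triangular lattice and give them independent labels, uniform on the nonzero residues mod $q$. Let $\Delta_x$ be the net outflow at the node $x$. For any finite set $\Lambda$ of nodes, define

$$
\Xi(\Lambda)=q^{|\Lambda|}\Pr(\Delta_x=0\text{ for all }x\in\Lambda). \tag{3}
$$

A proper coloring of $G_\Lambda$ is specified by one color together with nonzero color differences that sum to zero around each hexagon. Hence $P(G_\Lambda,q)=q^{1-|\Lambda|}(q-1)^E\,\Xi(\Lambda)$ for a parallelogram. Now put $\omega=e^{2\pi i/q}$ and write $q\,\delta_{\Delta_x,0}=\sum_{k_x}\omega^{k_x\Delta_x}$. This gives

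$$
\Xi(\Lambda)=\sum_{k\in\mathbb Z_q^\Lambda}\ \prod_{\langle xx'\rangle}K(k_x,k_{x'}),\qquad 
K(j,k)=y\sum_{\eta\ne0}\omega^{\eta(j-k)}, \tag{4}
$$

with $k_x=0$ outside $\Lambda$. The matrix $K$ has diagonal entries $1$ and off-diagonal entries $-y$, so the terms in (4) have both signs.

To remove the signs, set $\alpha(k)=K(0,k)$ and write $K(j,k)=\alpha(j)\alpha(k)+R(j,k)$. Then $R(j,k)=0$ if $j=0$ or $k=0$, and otherwise

$$
R(j,k)=(1+y)(\delta_{jk}-y)=qy^2\,[(q-1)\delta_{jk}-1].
$$

Thus $R$ is $1+y$ times an orthogonal projection of rank $q-2$. Expand the product in (4), and let $\Gamma$ be the graph formed by the edges on which $R$ is chosen. A nonzero term has all nodes of $\Gamma$ in $\Lambda$. If $d_x$ is the degree of $x$ in $\Gamma$, this term is

$$
\sum_{k\in\mathbb Z_q^\Lambda}\ \prod_{x\in\Lambda}\alpha(k_x)^{6-d_x}\prod_{\langle xx'\rangle\in\Gamma}R(k_x,k_{x'})\equiv(1+y^5)^{|\Lambda|}\,w(\Gamma). \tag{5}
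$$

Suppose that $\Gamma$ has $v$ nodes and $e$ edges. Each node of $\Lambda$ not in $\Gamma$ contributes $\sum_k\alpha(k)^6=1+y^5$. On $\Gamma$ we have $k_x\ne0$, so the factors $\alpha$ there give $(-y)^{6v-2e}$, which is positive. Next identify the $q-1$ nonzero values of $k$ with $\mathbb Z_{q-1}$. Then $(q-1)\delta_{jk}-1$ is the sum of the nontrivial characters of this group at $j-k$. The product of these factors over the edges therefore sums to $(q-1)^vF(\Gamma)$, where $F(\Gamma)$ is the number of nowhere-zero $\mathbb Z_{q-1}$-flows on $\Gamma$. Since $y^5/(1+y^5)=1/(qD)$, we find

$$
w(\Gamma)=q^{\,e-v}D^{-v}F(\Gamma)\ \ge0. \tag{6}
$$

Let $Z(\Lambda)=\sum_\Gamma w(\Gamma)$, summed over all edge sets with nodes in $\Lambda$. Using $q^{-1}(q-1)^3(1+y^5)=W_0^2$, we obtain

$$
\Xi(\Lambda)=(1+y^5)^{|\Lambda|}Z(\Lambda),\qquad W=W_0\,e^{p/2},\qquad p=\lim_{n\to\infty}\frac{\ln Z(\Lambda)}{|\Lambda|}. \tag{7}
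$$

The first identity holds for every finite set $\Lambda$. Keeping only the empty graph recovers the lower bound in (1).

We next group the graphs $\Gamma$ by their outer boundaries. A *contour* is a finite connected bridgeless subgraph of the triangular lattice, with at least one edge, all of whose edges border on its unbounded face. It consists of self-avoiding polygons with disjoint interiors, joined at single nodes in a treelike way. Its length $\ell$ is its number of edges. For a contour $\gamma$, let $I(\gamma)$ be the set of nodes strictly inside its polygons. Let $Y(\gamma)$ be the sum of $w(\Gamma)$ over all graphs obtained from $\gamma$ by adding any set of edges lying inside its polygons. Define

$$
\phi(\gamma)=\frac{Y(\gamma)}{Z(I(\gamma))}\ \ge0. \tag{8}
$$

Call a set of nodes *full* if it contains $I(\gamma)$ whenever it contains the nodes of $\gamma$. Parallelograms are full, and so is each $I(\gamma)$.

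Only bridgeless graphs have $F\neq0$. The edges of such a graph that border on its unbounded face form node-disjoint, mutually exterior contours, and all its other edges lie inside these. Since $w$ is multiplicative over disjoint graphs, for full $\Lambda$ the function $Z(\Lambda)$ is the sum of $\prod\phi(\gamma)Z(I(\gamma))$ over such families of contours. Applying the same decomposition to each $Z(I(\gamma))$ gives, by induction on $|\Lambda|$,

$$
Z(\Lambda)=\sum_{\{\gamma_i\}}\ \prod_i\phi(\gamma_i). \tag{9}
$$

The sum now runs over all families of node-disjoint contours in $\Lambda$, nested or not. The number $F$ is also multiplicative when two graphs are joined at one node. Hence, by (6), a contour made of polygons $C_1,\dots,C_s$ has weight

$$
\phi(\gamma)=(qD)^{s-1}\prod_{i=1}^s\phi(C_i). \tag{10}
$$

We now bound the weight of a polygon $C$ of length $\ell$, with $I=I(C)$. A node of $C$ with interior angle $j\pi/3$ has $5-j$ lattice directions pointing strictly outward. The angles sum to $(\ell-2)\pi$, so there are $2\ell+6$ outward directions in all. Apply (5) to the set consisting of $I$ and the nodes of $C$, and sum over all choices of inner edges. This restores the matrix $K$ on every inner edge, so that

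$$
(1+y^5)^{\ell+|I|}\,Y(C)=y^{2\ell+6}\sum_k\ \prod_{\text{edges of }C}R\prod_{\text{inner edges}}K .
$$

Write each $K$ as an average over an edge label, as in (4), and let $\Delta_x$ now be the outflow along inner edges only. The sum over $k$ can then be carried out, and equals

$$
q^{|I|}\ \Big\langle\ \prod_{x\in I}\delta_{\Delta_x,0}\ \ {\rm Tr}\prod_{x\in C}(U_xR)\Big\rangle,\qquad U_x={\rm diag}\,(\omega^{k\Delta_x})_{k\in\mathbb Z_q}. \tag{11}
$$

Here the brackets denote the average over labels, and the matrices are multiplied in order around $C$. Each $U_x$ is unitary, so the matrix product has rank at most $q-2$ and norm at most $(1+y)^\ell$. Its trace is therefore at most $(q-2)(1+y)^\ell$ in modulus.

All six edges at a node of $I$ are inner edges. By (3), what remains of (11) after the trace is bounded is thus exactly $\Xi(I)=(1+y^5)^{|I|}Z(I)$, and this cancels the denominator in (8). It follows that $\phi(C)\le(q-2)y^6t^\ell$, where $t=y^2(1+y)/(1+y^5)$. Because $qD(q-2)y^6=(1+y^5)(1-y)<1$, eq. (10) extends the bound to every contour of length $\ell$:

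$$
0\le\phi(\gamma)\le a\,t^{\ell-3},\qquad a=\frac{q-2}{D^3},\qquad t=\frac{(q-1)^2}{D}. \tag{12}
$$

The parameter $t$ decreases with $q$, and $t\le9/61<1/5$ for $q\ge4$.

Let $n_\ell$ be the number of contours of length $\ell$ up to translation, and let $\Phi_\ell$ be their total weight. A contour is determined by its counterclockwise boundary walk, which uses each edge once. The leftmost node of its lowest row has even degree, so it has exactly two edges, in two of the directions $0^\circ,60^\circ,120^\circ$. From the neighbors in these directions there are at most $3$, $5$ and $4$ continuations, respectively. The four edges of the walk centered on this node can therefore be chosen in at most $15+12+20=47$ ways.

Each of the next $\ell-7$ steps has at most five choices. The last three steps join two given nodes and have at most six choices. Indeed, for separations $1,\sqrt3,2,\sqrt7,3$ there are $4,6,6,3,1$ nonreversing three-step walks, and for separation $0$ there are six counterclockwise triangles. Thus

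$$
n_\ell\le1410\cdot5^{\ell-8}\qquad\text{for }\ell\ge8. \tag{13}
$$

Combining (12) and (13), we have, for $q\ge4$ and $L\ge7$,

$$
\sum_{\ell>L}\Phi_\ell\le\varepsilon_L\equiv\frac{1410\,a\,t^5\,(5t)^{L-7}}{1-5t}. \tag{14}
$$

We evaluate the contours with $\ell\le7$ exactly. None has more than one interior node, so $Z(I)=1$ and $\phi=Y$. Put

$$
\beta=1+q(q-3),\qquad b=\frac{\beta}{D},\qquad c=\frac{q(q-2)}{D^2}=qDa. \tag{15}
$$

Recall that $F(\Gamma)$ counts the proper colorings of the faces of $\Gamma$ with $q-1$ colors, the outer face having a fixed color.

A polygon with no interior node consists of $\ell-2$ triangles separated by $\ell-3$ chords. If $s$ chords are present, the bounded faces form a tree, which has $(q-2)(q-3)^s$ colorings that avoid the outer color. Multiplying by $q^sD^{-\ell}$ and summing over sets of chords gives $ab^{\ell-3}$. A face can take the outer color only if it has no edge on the polygon. For $\ell\le7$ such a face must be a triangle bounded by three chords, which we call a central triangle, and there is at most one. These extra colorings contribute $q^3(q-2)^3\beta^{\ell-6}D^{-\ell}=c^3b^{\ell-6}$.

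For the regular hexagon with $s\ge1$ of its spokes present, $F=(q-3)^s+(-1)^s(q-3)$ and $w=q^{s-1}D^{-7}F$. Adding the term without spokes gives the weight

$$
h=\frac{q-2}{D^6}+\frac{\beta^6+(q-3)(q-1)^6-(q-2)}{qD^7}=\frac{\beta\,[\beta^5+(q-1)^5]}{qD^7}. \tag{16}
$$

The remaining polygon is a hexagon with a triangle attached along a side $f$. Let $\Gamma'$ be the hexagon with the chosen spokes. If $f$ is absent, the number of flows is $F(\Gamma')$. If $f$ is present, it is $(q-3)F(\Gamma')+(q-2)F(\Gamma'-f)$. The terms containing $F(\Gamma')$ sum to $bh$. The number $F(\Gamma'-f)$ vanishes unless both spokes ending on $f$ are present, and then equals $(q-2)(q-3)^{s-2}$. These terms sum to $q^2(q-2)^2\beta^4D^{-8}=b^4c^2$.

Finally, two polygons may share a node. Two triangles must occupy nonadjacent sectors at that node, which is possible in 9 ways. A triangle can be joined to a rhombus at an acute corner in $6\cdot3$ ways and at an obtuse corner in $6\cdot2$ ways. The weights follow from (10). Table 1 collects these results; its polygon totals $2,3,6,15,42$ are the standard counts for the triangular lattice.

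| $\ell$ | contour | number | weight $\phi$ |
|---|---|---|---|
| 3 | triangle | 2 | $a$ |
| 4 | rhombus | 3 | $ab$ |
| 5 | trapezoid | 6 | $ab^2$ |
| 6 | polygon of four triangles, none central | 12 | $ab^3$ |
| 6 | polygon of four triangles, one central | 2 | $ab^3+c^3$ |
| 6 | regular hexagon | 1 | $h$ |
| 6 | two triangles sharing a node | 9 | $ac$ |
| 7 | polygon of five triangles, none central | 24 | $ab^4$ |
| 7 | polygon of five triangles, one central | 12 | $ab^4+bc^3$ |
| 7 | hexagon with a triangle on one side | 6 | $bh+b^4c^2$ |
| 7 | triangle and rhombus sharing a node | 30 | $abc$ |

*Table 1. Contours of length at most 7, up to translation.*

The total weight $\Phi=\Phi_3+\dots+\Phi_7$ is

$$
\Phi=a\,(2+3b+6b^2+14b^3+36b^4+9c+30bc)+(2c^3+h)(1+6b)+6b^4c^2. \tag{17}
$$

Since the weights in (9) are nonnegative, the partial sums of the Mayer series bound $\ln Z$ alternately from above and below [13]. We recall the proof. Take any finite set of contours, multiply each weight by $z\ge0$, and call the resulting partition function $Z(z)$. Let $\pi(B)\in[0,1]$ be the probability that no contour of the set $B=\{\gamma_1,\gamma_2,\dots\}$ occurs. Let $\mathcal N(\gamma)$ be the set of contours that meet $\gamma$, including $\gamma$ itself. Then

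$$
\frac{d\ln Z}{dz}=\sum_\gamma\phi(\gamma)\,\pi(\mathcal N(\gamma)),\qquad
\pi(B)=1-z\sum_i\phi(\gamma_i)\,\pi\big(\{\gamma_1,\dots,\gamma_{i-1}\}\cup\mathcal N(\gamma_i)\big),
$$

where the second identity sorts configurations by the first member of $B$ that occurs. Substitute the second identity into the first $j$ times. The remainder has sign $(-1)^j$ and is $O(z^j)$. Writing the Taylor series of $\ln Z(z)$ as $\sum_j(-1)^{j-1}\mu_jz^j$ and integrating from $0$ to $1$, we get

$$
\sum_{j=1}^{2k}(-1)^{j-1}\mu_j\le\ln Z(1)\le\sum_{j=1}^{2k-1}(-1)^{j-1}\mu_j,\qquad k\ge1. \tag{18}
$$

In particular, $\mu_1=\sum_\gamma\phi(\gamma)$ and $\mu_2=\frac12\sum_\gamma\sum_{\gamma'\in\mathcal N(\gamma)}\phi(\gamma)\phi(\gamma')$.

Discarding contours can only decrease $Z$. Also, at most $\ell\ell'$ translates of a contour of length $\ell'$ meet a given contour of length $\ell$. The case $k=1$ of (18) therefore gives, for every $L$,

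$$
\sum_{\ell\le L}\Phi_\ell-\frac12M_L^2\le p\le\sum_\ell\Phi_\ell,\qquad M_L=\sum_{\ell\le L}\ell\,\Phi_\ell. \tag{19}
$$

For $q\ge4$, eq. (12) and Table 1 give $M_7\le a(6+12t+30t^2+144t^3+504t^4)<10a$. For $q=3$, the exact weights give

$$
M_7/a=6+\frac{12}{11}+\frac{30}{11^2}+\frac{6\cdot366}{11^3}+\frac{7\cdot14970}{11^5}<10 .
$$

Taking $L=7$ in (14) and (19) and using (7), we arrive at the main result,

$$
\boxed{\ \frac{D^{1/2}}{q-1}\,\exp\!\Big(\frac{\Phi}{2}-25a^2\Big)\ \le\ W(hc,q)\ \le\ \frac{D^{1/2}}{q-1}\,\exp\!\Big(\frac{\Phi}{2}+\frac{705\,a\,t^5}{1-5t}\Big)\ } \tag{20}
$$

Here $a$, $t$ and $\Phi$ are the rational functions of $q$ given in (12) and (15)–(17). The lower bound holds for all integers $q\ge3$, and the upper bound for all integers $q\ge4$. Since $a\sim q^{-11}$ and $t\sim q^{-2}$, their ratio is $1+705q^{-21}+O(q^{-22})$.

The remaining gap can be made arbitrarily small at each fixed $q\ge4$. By Table 1 and (13), for $0\le u<1/5$,

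$$
g(u)\equiv\sum_\ell\ell\,n_\ell\,u^{\ell-3}\le6+12u+30u^2+144u^3+504u^4+\frac{1410u^5(8-35u)}{(1-5u)^2}.
$$

Hence $g(10t/9)\le g(1/6)<24.1$. Let $Z_S(z)$ be the partition function for contours of length at most $L$ with nodes in a finite set $S$. We claim that, for complex $|z|\le1/(300a)$ and $x\in S$,

$$
Z_S\ne0,\qquad |Z_S/Z_{S\setminus x}-1|\le1/10 .
$$

The proof is the usual induction on $|S|$ [14]. We have $Z_S=Z_{S\setminus x}+z\sum_{\gamma\ni x}\phi(\gamma)Z_{S\setminus\gamma}$. Removing the other nodes of $\gamma$ one at a time, the inductive hypothesis gives $|Z_{S\setminus\gamma}/Z_{S\setminus x}|\le(10/9)^{\ell-1}$. Each contour has at most $\ell$ translates through $x$, so

$$
|Z_S/Z_{S\setminus x}-1|\le|z|\,a\,(10/9)^2g(10t/9)\le30a|z|\le1/10 ,
$$

as claimed. Consequently $|\ln Z_\Lambda(z)|\le|\Lambda|/9$ on this disk, and Cauchy's inequality gives $\mu_j\le|\Lambda|(300a)^j/9$.

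Let $B_{j,L}=\lim\mu_j/|\Lambda|$ be the $j$th Mayer coefficient per node. It is a finite sum over connected clusters of $j$ contours of length at most $L$. By (6) and (8), it is therefore a rational function of $q$ that can be found by finite enumeration. Restoring the longer contours multiplies $Z$ by at most $\prod(1+\phi(\gamma))$, with the product taken over those contours. Equations (14) and (18) now yield, for all integers $q\ge4$, $k\ge1$ and $L\ge7$,

$$
\sum_{j=1}^{2k}(-1)^{j-1}B_{j,L}\ \le\ 2\ln\frac{W(hc,q)}{W_0}\ \le\ \sum_{j=1}^{2k-1}(-1)^{j-1}B_{j,L}+\varepsilon_L. \tag{21}
$$

The two sides differ by at most

$$
\tfrac19(300a)^{2k}+\varepsilon_L=O(q^{-22k})+O(q^{-2L-7}). \tag{22}
$$

As $300a<0.003$ and $5t\le45/61$, this difference tends to zero geometrically in $k$ and $L$, uniformly for $q\ge4$.

For $q=3$ we have $5t>1$, and the argument above gives no upper bound. In this one case we apply the cylinder method of Calkin and Wilf [8]. Consider a honeycomb strip of $m$ zigzag chains, and let $X$ be the compatibility matrix between colorings of two successive columns. The number of colorings grows by a factor $\lambda_m$ per period, where $\lambda_m$ is the largest eigenvalue of $XX^T$. Cutting the lattice into strips only removes constraints, so $\lambda_m\ge W^{2m}$. Closing the strip after five periods gives a cylinder with ${\rm Tr}\,(XX^T)^5\ge W^{10m}$ colorings.

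Counted along the axis of the cylinder, the same number is the sum of the entries of $T(AT)^{m-1}$, where, for cyclic words $\sigma,\tau\in\{0,1,2\}^5$,

$$
T_{\sigma\tau}=\prod_i(1-\delta_{\sigma_i\tau_i})(1-\delta_{\sigma_{i+1}\tau_i}),\qquad A_{\sigma\tau}=\prod_i(1-\delta_{\sigma_i\tau_i}).
$$

Thus $W^{10}$ is at most the spectral radius of $AT$. Both matrices preserve the functions invariant under rotations, reflections and color permutations. Under these symmetries the words fall into nine classes. Table 2 gives, for a representative $\sigma$ of each class, the number of compatible $\tau$ in each class, in the same order.

| $\sigma$ | row of $T$ | row of $A$ | $\chi$ | $T\chi$ | $AT\chi$ |
|---|---|---|---|---|---|
| 00000 | 2 10 10 10 0 0 0 0 0 | 2 10 10 10 0 0 0 0 0 | 2866 | 58332 | 464074 |
| 00001 | 1 3 3 1 0 0 0 0 0 | 1 7 5 5 4 4 2 2 2 | 1960 | 15676 | 317315 |
| 00011 | 1 3 1 0 0 2 0 1 0 | 1 5 5 1 4 4 6 4 2 | 1815 | 14239 | 293825 |
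| 00101 | 1 1 0 0 0 0 0 0 0 | 1 5 1 5 4 4 2 4 6 | 1485 | 4826 | 240381 |
| 00012 | 0 0 0 0 2 0 1 0 1 | 0 4 4 4 4 4 6 4 2 | 1359 | 5034 | 220056 |
| 00102 | 0 0 2 0 0 0 0 0 0 | 0 4 4 4 4 4 2 4 6 | 1262 | 3630 | 204264 |
| 00112 | 0 0 0 0 1 0 3 0 0 | 0 2 6 2 6 2 6 4 4 | 1316 | 5307 | 213056 |
| 00121 | 0 0 1 0 0 0 0 1 0 | 0 2 4 4 4 4 4 6 4 | 1154 | 2969 | 186746 |
| 01012 | 0 0 0 0 1 0 0 0 0 | 0 2 2 6 2 6 4 4 6 | 1000 | 1359 | 161892 |

*Table 2. Reduced coloring matrices for $q=3$, and a positive test vector $\chi$.*

In every row $AT\chi<162\,\chi$, so the spectral radius is less than 162. Together with the lower bound in (20), this gives

$$
1.65996<W(hc,3)<162^{1/10}<1.66323. \tag{23}
$$

Table 3 compares (20) and (23) with (1). For $q\ge4$ the new intervals are much narrower than the Monte Carlo uncertainties quoted in [5], which are about six parts in $10^4$. The interval for $q=3$ contains Salas's Monte Carlo estimate $\ln W=0.506844(12)$ [15].

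| $q$ | lower bound (1) | new lower bound | new upper bound | upper bound (1) |
|---|---|---|---|---|
| 3 | 1.65831 | 1.65996 | 1.66323 | 1.73206 |
| 4 | 2.6034165 | 2.6034432 | 2.6034476 | 2.64576 |
| 5 | 3.579455265 | 3.579456627 | 3.579456632 | 3.60556 |
| 6 | 4.56508488420 | 4.56508502101 | 4.56508502105 | 4.58258 |

*Table 3. Bounds on $W(hc,q)$, rounded outward.*

The contour gas also permits a comparison with the Chang–Shrock bounds [7],

$$
W^2\ge(\lambda_{2m-1}/\lambda_m)^{1/(m-1)},\qquad m\ge2 .
$$

Let $p_r$ be the limit of $\ln Z$ per period for a strip of $r$ rows of nodes. Then $\lambda_{r+1}=(q-1)^2W_0^{2r}e^{p_r}$ and $p_1=0$. The cases $m=2$ and $m=3$ thus read $p\ge p_2$ and $p\ge(p_4-p_2)/2$. Let $H_r$ be the total weight, up to translation, of the contours that occupy exactly $r$ rows.

A contour in two rows is a sequence of triangles, each either sharing a side with its predecessor (a factor $b$) or sharing only a node (a factor $c$). Hence $p_2\le H_2=2a/(1-b-c)$. Since $b+c<1/3$ and $50a<2c$,

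$$
p_2\le a(2+3b+3c)<\Phi-50a^2 .
$$

The lower bound in (20) therefore exceeds the $m=2$ bound for every $q\ge3$.

For $m=3$, take $q\ge4$, so that $b\le5/61$. In the sum $M_\infty$, use the exact values of $\Phi_4$ and $\Phi_5$, and bound the other terms as in $g(t)$. This gives $M_\infty<12a$. From (18),

$$
p_4\le3H_2+2H_3+H_4,\qquad p_2\ge H_2-72a^2,\qquad p\ge H_2+H_3+H_4-72a^2 .
$$

Two parallelograms of length 6 and six of the triangle–rhombus contours occupy four rows, so $H_4\ge2ab^3+6abc$. It follows that

$$
W(hc,q)\ge\Big(\frac{\lambda_5}{\lambda_3}\Big)^{1/4}\exp\!\Big[\frac a2\,(b^3+3bc-108a)\Big],\qquad q\ge4. \tag{24}
$$

The exponent is positive, because $(b^3+3bc)/a=\beta^3/(q-2)+3q\beta\ge122.5$. So (24) strictly improves the $m=3$ bound for every $q\ge4$. It also shows that the relative error of that bound is at least of order $y^{17}$, so the closed form (20) is the better of the two for large $q$. At small $q$ we do not claim that (20) alone exceeds the bounds with $m\ge3$.

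We finally compare with the large-$q$ series for $\overline W=W/[q(1-q^{-1})^{3/2}]$. By (20), $\overline W$ and both reduced bounds equal $(1+y^5)^{1/2}e^{\Phi/2}+O(y^{21})$, so both bounds are exact through order $y^{20}$. Expanding (17) gives $\Phi=2y^{11}+4y^{12}+3y^{13}+2y^{14}-2y^{15}+O(y^{16})$, and hence

$$
\overline W=1+\tfrac12y^5-\tfrac18y^{10}+y^{11}+2y^{12}+\tfrac32y^{13}+y^{14}-\tfrac{15}{16}y^{15}+O(y^{16}). \tag{25}
$$

This agrees term by term with the series of Kim and Enting [16], as quoted in [7].

To summarize, the ground state entropy of the honeycomb Potts antiferromagnet is $k_B(\ln W_0+p/2)$, where $p$ is the pressure of a contour gas with nonnegative weights. For every integer $q\ge4$ this gives closed-form bounds that agree through order $y^{20}$, and a sequence of two-sided bounds converging at a known rate. For $q=3$ the interval in (1) is narrowed by a factor of more than twenty, but convergence of the contour series in that case remains open.

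**References**

[1] L. Pauling, J. Am. Chem. Soc. **57**, 2680 (1935).

[2] E. H. Lieb, Phys. Rev. **162**, 162 (1967).

[3] R. J. Baxter, J. Phys. A **20**, 5241 (1987).

[4] N. L. Biggs, Bull. London Math. Soc. **9**, 54 (1977).

[5] R. Shrock and S.-H. Tsai, Phys. Rev. E **55**, 6791 (1997); cond-mat/9701162.

[6] R. Shrock and S.-H. Tsai, Phys. Rev. E **56**, 2733 (1997); cond-mat/9706162.

[7] S.-C. Chang and R. Shrock, Phys. Rev. E **91**, 052142 (2015); arXiv:1502.07254.

[8] N. J. Calkin and H. S. Wilf, SIAM J. Discrete Math. **11**, 54 (1998).

[9] P. H. Lundow and K. Markström, LMS J. Comput. Math. **11**, 1 (2008); Y.-b. Chan and A. Rechnitzer, arXiv:1411.7442.

[10] J. F. Nagle, J. Math. Phys. **7**, 1484 (1966); J. Combin. Theory B **10**, 42 (1971).

[11] M. Borbényi and P. Csikvári, Discrete Math. **343**, 111842 (2020).

[12] Ya. G. Sinai, *Theory of Phase Transitions: Rigorous Results* (Pergamon, Oxford, 1982).

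[13] E. H. Lieb, J. Math. Phys. **4**, 671 (1963); O. Penrose, J. Math. Phys. **4**, 1488 (1963).

[14] C. Gruber and H. Kunz, Commun. Math. Phys. **22**, 133 (1971); R. Bissacot, R. Fernández and A. Procacci, J. Stat. Phys. **139**, 598 (2010).

[15] J. Salas, J. Phys. A **31**, 5969 (1998); cond-mat/9802145.

[16] D. Kim and I. G. Enting, J. Combin. Theory B **26**, 327 (1979).
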